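\documentclass[pre]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Critical core size and capacity of a vortex trap on a nonuniform two-dimensional network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A defocusing discrete nonlinear Schr\"odinger equation is considered on a square lattice of spacing $h$, where a disc is surrounded by a ring of links $B$ times stronger. Simulations of this model of an electric network have shown that the ring holds a few vortices until the healing length reaches a critical value $\xi_c$, which seemed to saturate at large $B$. We prove that $\xi_c=[\sqrt{2/3}+o(1)]/(N\sqrt B)$ for a cluster of charge $N$, when $N$ and $B$ are large and $Nh$ is small, with no relation among these limits. The same law holds up to constant factors for every $N\geq1$. Thus the saturation is followed by a decline, and the capacity of the trap is proportional to the inverse healing length until the lattice limits it.
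\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices are the basic topological excitations of a defocusing complex field, in continuous media and on lattices alike \cite{Pismen,KFC}. Vortices of one sign repel each other and are drawn to a free edge, so a cluster can rest in a finite sample only if something holds it. Ruban \cite{R1} proposed to hold it by the linear couplings. He reduced a weakly damped network of electric oscillators, joined by unequal capacitors, to the equation
\begin{equation}
i\frac{d\psi_x}{d\tau}=\sum_y\frac{F_{xy}}{2h^2}(\psi_x-\psi_y)+\frac{|\psi_x|^2-1}{\xi^2}\psi_x,
\qquad \xi=\xi_0e^{\delta\tau}.
\label{dnls}
\end{equation}
Here $y$ runs over the neighbors of the node $x$, and the slow growth of the healing length $\xi$ represents the damping.

In Ref.~\cite{R1} the coupling equals $1$ in a disc and $B$ in a surrounding ring, the barrier. Clusters of up to seven vortices were found numerically as local minima of the Hamiltonian, and they broke up when $\xi$ passed a critical value. The supporting estimate weighs a self-energy proportional to $\ln(1/\xi)$ against the repulsion of the other $N-1$ vortices, so it does not reach $N\gg\ln(1/\xi)$. The computed critical value appeared to saturate for $B\gtrsim3$, and this was left unexplained. The sequel \cite{R2} turns to driven networks of other topologies.

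The related rigorous work concerns continuous Ginzburg-Landau models. A variable diffusion coefficient can stabilize a vortex \cite{CJM}. A multiply connected sample supports stable currents of any fixed winding number when the core size is small enough \cite{JMZ,RS}. In a magnetic field, stable states have been constructed with a vortex number up to a small power of the inverse core size \cite{CS,CJ}. See also Refs.~\cite{AR,Henning} for winding states in an annulus, and Ref.~\cite{ABGS} for vortex-free states with strong applied currents. None of these works gives a threshold for the trap of Ref.~\cite{R1}.

Our starting point is that the barrier must carry the whole circulation $2\pi N$. Its own healing length is $\ell=\xi\sqrt B$, so the flow depletes its density to $1-N^2\ell^2/(2r^2)$ at radius $r$. The flow at the inner edge $r=1$ reaches the local sound speed when
\begin{equation}
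N\ell=v_c\equiv\sqrt{2/3}.
\end{equation}
For a uniform current this is the classical Landau, or Eckhaus, limit \cite{Eckhaus,LA,FPR}. The first goal of this work is to prove that a high barrier attains it, although the barrier then borders on a disc whose many vortices are at unknown positions. The second goal is to prove that no stable state with a filled barrier exceeds it, however irregular that state may be.

Section II gives the model and the results. Section III constructs trapped clusters below the threshold, and Section IV excludes them above it. Section V is a summary.

\section{Model and basic statements}

The nodes lie in $h\mathbb Z^2$, and $h$ is below a small absolute constant. As in Ref.~\cite{R1}, a link with midpoint $m$ is an inner link with $F=1$ if $|m|<1$, and a barrier link with $F=B\geq1$ if $1\leq|m|<\sqrt3$. Other links are absent. Let $A$ be the set of ends of barrier links, and $I$ the set of remaining nodes. The set $A$ contains all lattice points of $\Omega=\{1\leq|x|\leq\sqrt3\}$ and lies within $h/2$ of $\Omega$. On a link $(x,y)$ we write $df=f_y-f_x$.

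At given $\xi$, the Hamiltonian of Eq.~(\ref{dnls}) is $E/(2h^2)$, where
\begin{equation}
E=\sum_{\rm links}F|d\psi|^2+\frac{h^2}{\xi^2}\sum_x(1-|\psi_x|^2)^2 .
\end{equation}
Its critical points satisfy
\begin{equation}
\sum_yF_{xy}(\psi_x-\psi_y)=\frac{2h^2}{\xi^2}(1-|\psi_x|^2)\psi_x .
\label{stat}
\end{equation}

A \emph{trapped state of charge} $N\geq1$ is a local minimum of $E$ with two properties. First, the barrier is filled: $|\psi|^2\geq1/2$ on $A$. Second, the increments $\Delta_{xy}=\arg(\psi_y/\psi_x)\in(-\pi,\pi)$ along any closed path of barrier links add up to $2\pi N$ times the winding number of the path about the origin. So the barrier contains no vortex, and the disc contains total charge $N$. Let $\xi_c(N,B,h)$ be the supremum of the $\xi$ for which such a state exists.

\medskip\noindent
{\bf Theorem 1.} \emph{For each $v_0<v_c$ there is $\eta>0$ such that a trapped state of charge $N$ exists whenever}
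\begin{equation}
N\ell\leq v_0,\qquad \max\{\ell,\,Nh,\,1/B\}\leq\eta .
\end{equation}
\emph{It belongs to a compact set of such states that is Lyapunov stable under Eq.~(\ref{dnls}) at fixed $\xi$.}

\medskip\noindent
{\bf Theorem 2.} \emph{There is an absolute constant $C$ such that the following holds for all $B\geq1$.}

(a) \emph{Every trapped state satisfies $N\max\{\ell,h\}\leq C$ and}
\begin{equation}
N\ell\leq v_c+C(N^{-1/3}+Nh).
\label{sharp}
\end{equation}

(b) \emph{If $\ell\geq C$, then every local minimum of $E$, with no assumption on its density, has zero circulation along all closed paths in the ring $1.1\leq|x|\leq1.6$.}

\medskip
Together the theorems give
\begin{equation}
\xi_c=\frac{\sqrt{2/3}+o(1)}{N\sqrt B}\qquad\text{as } N\to\infty,\quad B\to\infty,\quad Nh\to0 .
\label{law}
\end{equation}
Taking $v_0=1/2$, we also obtain absolute constants $c,C,B_0$ such that, for $B\geq B_0$,
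\begin{equation}
\text{charge $N$ can be trapped if } N\leq\frac{c}{\max\{h,\xi\sqrt B\}},
\quad\text{and cannot if } N>\frac{C}{\max\{h,\xi\sqrt B\}} .
\label{capacity}
\end{equation}
In particular, $\xi_c$ is of order $1/(N\sqrt B)$ for all $1\leq N\leq c/h$. Part (b) shows that the decay with $B$ does not depend on the density level $1/2$ in our definition.

We now collect three lattice tools. Below, $D_r$ is the set of lattice points within distance $r$ of a center $x_0\in A$, and $h\leq r\leq r_0$ with $r_0$ a small constant. The cutoff $\chi_r$ equals $1$ on $D_r$ and $0$ outside $D_{2r}$, with $|d\chi_r|\leq Ch/r$. We put $S_r=D_{2r+h}\setminus D_{r-h}$.

\emph{Reflection.} Of the four links at a node, the two along its larger coordinate have the nearest and the farthest midpoints. Hence one can step from any node of $A$ into the bulk of $\Omega$ along barrier links, and two nodes of $A$ at distance $O(h)$ are joined by $O(1)$ barrier links. For $x\notin A$ within $1/4$ of $\Omega$, reflect $x$ radially in the nearer boundary circle, and let $x^\sharp$ be a node of $A$ closest to the image. On $A$ put $x^\sharp=x$. This map has bounded multiplicity and sends neighbors to nodes $O(h)$ apart. So the extension $f^\sharp(x)=f(x^\sharp)$ obeys
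\begin{equation}
\sum_{\text{all links in }D_r}|df^\sharp|^2\leq C\sum_{\text{barrier links in }D_{Cr}}|df|^2 .
\label{refl}
\end{equation}
The Poincar\'e inequality and Rellich's theorem for the full lattice therefore apply on $A$, with discs enlarged by a constant factor. For $r\geq Ch$, the set $A\cap S_r$ is covered by a connected chain of boundedly many overlapping discs of radius $r/C$. With $\bar f$ the mean over $A\cap S_r$, this gives
\begin{equation}
\frac{h^2}{r^2}\sum_{A\cap S_r}|f-\bar f|^2\leq C\sum_{\text{barrier links in }D_{4r}\setminus D_{r/2}}|df|^2 .
\label{poinc}
\end{equation}

\emph{Hole filling} \cite{Widman}. Let $Z\geq0$ be nondecreasing, with $Z(4t_0)\leq\Gamma$ and
\begin{equation}
Z(t/2)\leq C_1[Z(4t)-Z(t/2)]+\Gamma(t/t_0)^\alpha\qquad(Ch\leq t\leq t_0).
\label{hole}
\end{equation}
Add $C_1Z(t/2)$ to both sides and iterate. If $8^\alpha C_1<C_1+1$, the result is $Z(t)\leq C\Gamma(t/t_0)^\alpha$ for $h\leq t\leq t_0$.

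\emph{Interior estimate} (see, e.g., Ref.~\cite{LL}). If $|\sum_y(f_y-f_x)|\leq h^2\Gamma$ on a full lattice disc of radius $t\geq Ch$, then at its center
\begin{equation}
|f|+(t/h)|df|\leq C(f_{\rm rms}+t^2\Gamma),
\label{interior}
\end{equation}
where $f_{\rm rms}$ is the root mean square of $f$ over the disc.

\section{Analysis of trapping below the threshold}

Here we prove Theorem 1. We modify the energy outside a neighborhood of a circulating flow, and show that the global minima of the modified energy lie inside that neighborhood. The idea of such a modification comes from the theory of subsonic flows \cite{Shiffman}, and the iteration over scales is of Campanato type \cite{Giaquinta}.

Put $v=N\ell$, $\beta=Nh$ and $\lambda=\max\{\ell,h\}$, so that $N\lambda\leq1$. Constants depend only on $v_0$. We take $\epsilon$ small, and then $\eta\leq\epsilon^8$ small.

\subsection{Circulating background}

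For $p\in\mathbb R^2$ define
\begin{equation}
\varrho^2(p)=1-\frac{v^2}{\beta^2}\sum_{i=1,2}(1-\cos\beta p_i),\qquad
j_i(p)=\varrho^2(p)\frac{\sin\beta p_i}{\beta}.
\end{equation}
We seek a phase $\Theta$, differing from the polar angle $\theta$ by a single-valued function, such that $\nabla\cdot j(\nabla\Theta)=0$ in $\Omega$ and $j$ is tangent to $\partial\Omega$. At $\beta=0$ the solution is $\Theta=\theta$. The eigenvalues of $\partial j/\partial p$ there are at least $1-3v_0^2/2>0$. So the linearization is a uniformly elliptic conormal problem. By Schauder theory \cite{GT}, it maps the zero-mean functions in $C^{3,1/2}$ isomorphically onto the data obeying the flux compatibility condition, which the nonlinear map obeys identically. The implicit function theorem gives a solution with $\|\Theta-\theta\|_{C^3}\leq C\beta^2$, uniformly in $v\leq v_0$. Extend it slightly beyond $\Omega$ and put
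\begin{equation}
\rho_x=\varrho(\nabla\Theta(x)),\qquad q_{xy}=N[\Theta(y)-\Theta(x)],\qquad \psi^0=\rho e^{iN\Theta}.
\end{equation}
For small $\eta$ we have $2/3\leq\rho^2\leq1$. Also $|d\rho|\leq Ch$ and $|q|\leq C\beta$.

The field $j$ has a stream function $\Psi$, with $j=(\partial_2\Psi,-\partial_1\Psi)$, which is constant on each boundary circle. To a plaquette bounded by four barrier links assign the value of $\Psi$ at its center. To any other plaquette assign the value on the nearer circle. Then $J_{xy}=N(\Psi_{\rm left}-\Psi_{\rm right})$ is divergence-free and vanishes off the barrier links. Hence $\sum_{x,y}J_{xy}\,dw=0$ for every function $w$ on $A$. In this section, sums over $y$ at a node of $A$ run over barrier links.

At nodes farther than $3h$ from $\partial\Omega$, Taylor's formula gives
\begin{equation}
|\rho_x^2\sin q_{xy}-J_{xy}|\leq C\beta h,\qquad
\Big|\sum_y(1-\cos q_{xy})-\frac{2h^2}{\ell^2}(1-\rho_x^2)\Big|\leq C\beta^2h .
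\label{consist}
\end{equation}
At the other nodes these bounds hold without the factor $h$. Put $\sigma_x=h^2+\beta^2h$ at nodes of the first kind and $\sigma_x=\beta^2$ at the others. Since $\beta^2/h\leq\beta/\lambda$, we have, for $h\leq r\leq4$,
\begin{equation}
\sum_{A\cap D_r}\sigma_x\leq C(r^2+\beta^2r/h)\leq C\eta\,r/\lambda .
\label{sigma}
\end{equation}

\subsection{Modified energy}

For a pair $u=(a,w)$ of real functions on $A$, set $\psi^u=\psi^0\sqrt{1+2T(a)}\,e^{iw}$, where $T$ clips its argument to $[-1/4,1/4]$. With $R=|\psi^u|$ and $\Delta=q+dw$, the barrier part of $E/B$ is exactly $\sum_{x\in A}e_x(u)$, where
\begin{equation}
e_x=\sum_y\Big[\frac12(dR)^2\cos\Delta+R_x^2(1-\cos\Delta)-J_{xy}\,dw\Big]+\frac{h^2}{\ell^2}(1-R_x^2)^2 .
\end{equation}
Introduce the quadratic forms
\begin{equation}
Q_x=\rho_x^2\sum_y\Big[\frac12|du|^2+2a_x\sin q_{xy}\,dw\Big]+\frac{4h^2}{\ell^2}\rho_x^4a_x^2,\qquad
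X_x=\sum_y|du|^2+\frac{h^2}{\ell^2}a_x^2 .
\end{equation}
Their sums over $A\cap D$ are denoted by $Q(u;D)$ and $X(u;D)$. As $\eta\to0$, we have $\sum_y\sin^2q_{xy}\leq2(h/\ell)^2[v_0^2+o(1)]$ and $\rho^2\geq1-v_0^2/2-o(1)$. Since $v_0^2<1-v_0^2/2$, Cauchy's inequality gives
\begin{equation}
C^{-1}X_x\leq Q_x\leq CX_x .
\label{coerc}
\end{equation}
This is the subsonic condition.

Suppose that $|a|,|dw|\leq\epsilon$ everywhere. Then $R_x^2=\rho_x^2(1+2a_x)$, and
\[
1-\cos\Delta=1-\cos q+\sin q\,dw+\tfrac12[1+O(\epsilon)](dw)^2,\qquad
dR=\rho_x[1+O(\epsilon)]\,da+O(h).
\]
The terms of $e_x$ linear in $dw$ and $a_x$ have the coefficients estimated in Eq.~(\ref{consist}). Young's inequality therefore gives
\begin{equation}
|e_x(u)-e_x(0)-Q_x(u)|\leq C_0(\epsilon X_x+\sigma_x/\epsilon).
\label{rem}
\end{equation}
For arbitrary $u$, let $\tilde e_x(u)$ be the number closest to $e_x(u)-e_x(0)$ within the distance $C_0(\epsilon X_x+\sigma_x/\epsilon)$ of $Q_x(u)$. Define
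\begin{equation}
{\cal F}(u)=\sum_{x\in A}\tilde e_x(u)+\frac{{\cal D}(u)}{B},\qquad
{\cal D}(u)=\min_{\psi|_A=\psi^u}\Big[\sum_{\text{inner links}}|d\psi|^2+\frac{h^2}{\xi^2}\sum_I(1-|\psi|^2)^2\Big].
\end{equation}
The function ${\cal F}$ is continuous, and it is coercive modulo constants added to $w$. Let $u$ be any of its global minima. We shall show that $|a|,|dw|<\epsilon$.

First compare $u$ with $0$. If $\xi\leq h$, the trial field $\psi=1$ on $I$ gives ${\cal D}(0)\leq C/h$. If $\xi>h$, put $\chi_*=\max\{0,1-{\rm dist}(x,A)/\xi\}$. Since $\beta\leq h/\xi$, the trial field $1+\chi_*[(\psi^0)^\sharp-1]$ gives ${\cal D}(0)\leq C/\xi$. In both cases ${\cal D}(0)\leq C\sqrt B/\lambda$. Equations (\ref{sigma}) and (\ref{coerc}) then yield
\begin{equation}
X(u;A)\leq C(\eta/\epsilon+B^{-1/2})/\lambda\leq C\epsilon^3/\lambda .
\label{top}
\end{equation}
This total may be large, so it does not give a pointwise bound. We must show that it is spread out. Put
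\begin{equation}
\omega(r)=\max\{r/\lambda,(r/\lambda)^\alpha\},\qquad
K=\max_{x_0\in A,\ r\geq h}\frac{X(u;D_r)}{\omega(r)},\qquad s=\epsilon K+\epsilon^3 .
\end{equation}
The exponent $\alpha\in(0,1)$ is chosen small enough for the two applications of Eq.~(\ref{hole}) below, in which $C_1$ does not depend on $\alpha$. Our aim is the bound $K\leq Cs$.

\subsection{Influence of the inner disc}

A change of the boundary values can be absorbed in a thin layer of the disc. Its cost is then controlled by the length of the affected arc, wherever the vortices may be.

\medskip\noindent
{\bf Lemma 1.} \emph{If $u'=u$ outside $D_r$, then}
\[
{\cal D}(u')-{\cal D}(u)\leq C\sqrt B\,(1+K)\,\omega(r)+CX(u';D_{r+h}).
\]

\emph{Proof.} Let $\psi$ attain ${\cal D}(u)$. Then $|\psi|^2\leq3/2$, because otherwise radial projection of its values would lower the energy. If $\xi\leq h$, keep $\psi$ on $I$. At most $Cr/h$ inner links change, and $r/h\leq\sqrt B\,\omega(r)$.

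Let $\xi>h$. Put $g=(\psi^u)^\sharp$. Near $\Omega$, define $z=\psi-g$ on $I$ and $z=0$ off $I$. We have $|dg|\leq C(|du^\sharp|+h/\xi)$. By Eq.~(\ref{refl}), for any center in $A$ and $h\leq t\leq C\xi$,
\begin{equation}
\sum_{D_t}|dg|^2\leq C(1+K)(t/\xi)^\alpha .
\label{g}
\end{equation}
On $I$ the field $\psi$ obeys Eq.~(\ref{stat}), whose right side is $O(h^2/\xi^2)$. Multiply that equation by $\chi_t^2\bar z$, sum by parts, and use Young's inequality. For $Z(t)=\sum_{D_t}|dz|^2$ this gives
\begin{equation}
Z(t)\leq C\frac{h^2}{t^2}\sum_{S_t}|z|^2+C(1+K)(t/\xi)^\alpha .
\end{equation}
Since $z$ is bounded, $Z(t)\leq C(1+K)$ for $t\leq C\xi$. For $t\geq Ch$, $z$ vanishes on a fixed fraction of $S_t$, so the Poincar\'e inequality bounds the first term by $C[Z(4t)-Z(t/2)]$. Hole filling gives $Z(t)\leq C(1+K)(t/\xi)^\alpha$. Hence Eq.~(\ref{g}) also holds for $d\psi$ on inner links.

We may assume that $A\cap D_r$ contains an end of an inner link, since otherwise ${\cal D}(u')={\cal D}(u)$. Take the trial field $\psi+\chi_*(g'-g)$, where $g'=(\psi^{u'})^\sharp$. It changes the energy only in the set $L$ of inner links and nodes of $D_{Cr}$ within $2\xi$ of $A$. Its energy there is at most
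\[
C\sum_L\big(|d\psi|^2+|dg|^2+|du'^{\sharp}|^2+h^2/\xi^2\big).
\]
For $r\leq\xi$, estimate the first two terms by Eq.~(\ref{g}). For $r>\xi$, first cover $L$ by $Cr/\xi$ discs of radius $C\xi$. The last term is bounded by counting nodes. These three terms contribute at most
\[
C(1+K)\max\{r/\xi,(r/\xi)^\alpha\}\leq C(1+K)\sqrt B\,\omega(r).
\]
By Eq.~(\ref{refl}), the third term contributes at most $CX(u';D_{r+h})+CK\omega(r)$. $\square$

\medskip
Now combine ${\cal F}(u)\leq{\cal F}(u')$ with Lemma 1, Eq.~(\ref{sigma}) and the definition of $\tilde e_x$. For every $u'$ equal to $u$ outside $D_r$, we obtain
\begin{equation}
Q(u;D_{r+h})\leq Q(u';D_{r+h})+C\epsilon X(u';D_{r+h})+Cs\,\omega(r).
\label{almost}
\end{equation}

\subsection{Decay of the excess energy}

\noindent
{\bf Lemma 2.} \emph{There is $C_2$ such that for each small $\vartheta>0$ one can find $M$ with the following property. If $M\lambda\leq r\leq1/M$, and $U$ minimizes $Q$ for given values outside $D_r$, then $X(U;D_{\vartheta r})\leq C_2\vartheta^2X(U;D_r)$.}

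\medskip
\emph{Proof.} In this proof write $U=(a,w)$. For any cutoff $\chi$, the bilinear form of $Q$ satisfies
\[
Q(\chi U)=Q(U,\chi^2U)+\sum_{x,y}\rho_x^2(d\chi)^2\Big[\frac{a_xa_y+w_xw_y}{2}-a_xw_y\sin q_{xy}\Big].
\]
The first term on the right vanishes if $\chi$ is supported in $D_r$, and $w$ may be shifted by any constant $w_0$. So, for $h\leq t\leq r/3$,
\begin{equation}
X(U;D_t)\leq C\frac{h^2}{t^2}\sum_{A\cap D_{3t}}[a^2+(w-w_0)^2].
\label{cacc}
\end{equation}

Consider any sequence of such minimizers with $r\to0$, $\lambda/r\to0$ and $X(U;D_r)=1$. Rescale $D_r$ to unit size and pass to a subsequence. The barrier tends to a plane or a half-plane $P$. The coefficients $\rho$ and $V_i=v\beta^{-1}\sin(\beta\partial_i\Theta)$ tend to constants, with $|V|^2\leq(1-C^{-1})\rho^2$. By Eq.~(\ref{refl}), after subtraction of constants, $w^\sharp$ converges in $L^2$ on a fixed disc about the origin to a function $W$, and its difference quotients converge weakly. The function $b=ra/\ell$ is bounded in $L^2$ and has a weak limit, also denoted by $b$.

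Test the equation for $U$ with $(\ell\zeta_1/r,\zeta_2)$, where $\zeta_1,\zeta_2$ are smooth, supported near the origin, and free on $\partial P$. The term containing $da$ is $O(\ell/r)$. The nodes with missing links contribute $o(1)$, by Cauchy's inequality. Thus $(b,W)$ is a critical point of
\[
\int_P\big(|\nabla W|^2+4b\,V\cdot\nabla W+4\rho^2b^2\big).
\]
Eliminating $b$ leaves the uniformly elliptic form $|\nabla W|^2-(V\cdot\nabla W)^2/\rho^2$, with the natural boundary condition. After a linear change of variables and an even reflection, $W$ is harmonic. Hence $|\nabla W|\leq C$ near the origin.

Put $t=\vartheta r$ in Eq.~(\ref{cacc}). The part containing $a$ is at most $C\ell^2/t^2\to0$. The part containing $w$ has a limit at most $C\vartheta^2$, for a suitable $w_0$. So no sequence of counterexamples exists when $C_2$ exceeds this $C$. $\square$

\medskip
\emph{Large scales.} Let $M\lambda\leq r\leq1/M$, and let $U$ minimize $Q$ among the functions equal to $u$ outside $D_r$. Then $X(U;D_{r+h})\leq CX(u;D_{r+h})\leq CK\omega(r)$. By Eq.~(\ref{almost}),
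\[
Q(u-U;A)=Q(u;D_{r+h})-Q(U;D_{r+h})\leq Cs\,r/\lambda .
\]
Lemma 2 now gives $X(u;D_{\vartheta r})\leq C\vartheta^2X(u;D_{2r})+Cs\,r/\lambda$. Fix $\vartheta$ with $C\vartheta\leq1/4$, which also fixes $M$. Then
\[
\frac{X(u;D_{\vartheta r})}{\vartheta r}\leq\frac12\,\frac{X(u;D_{2r})}{2r}+\frac{Cs}{\lambda}.
\]
Iterate downward from $r=1/M$, starting with Eq.~(\ref{top}). Using monotonicity in $r$, we get
\begin{equation}
X(u;D_r)\leq Cs\,r/\lambda\qquad(r\geq\lambda).
\label{large}
\end{equation}

\emph{Small scales.} For $Ch\leq r\leq\lambda$, take $u'=u+\chi_r(\bar u-u)$, where $\bar u$ is the mean over $A\cap S_r$. Equation (\ref{poinc}) bounds the differences of $u'$, and Jensen's inequality bounds the term containing $\bar a^2$. Thus
\[
X(u';D_{2r+h})\leq C[X(u;D_{4r})-X(u;D_{r/2})].
\]
Equation (\ref{almost}) becomes the inequality (\ref{hole}) for $Z(r)=X(u;D_r)$, with $t_0=\lambda$ and, by Eq.~(\ref{large}), $\Gamma=Cs$. So $X(u;D_r)\leq Cs(r/\lambda)^\alpha$ for $h\leq r\leq\lambda$.

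We have shown that $K\leq Cs=C\epsilon K+C\epsilon^3$. For small $\epsilon$ this means $K\leq C\epsilon^3$. Taking $r=h$ gives $|du|\leq\sqrt K$ on every link. The mean of $a^\sharp$ over $D_\lambda$ is $O(\sqrt K)$, because $\ell\leq\lambda$. For $t\leq\lambda$, its means over $D_t$ and $D_{t/2}$ differ by at most $C\sqrt K(t/\lambda)^{\alpha/2}$, by the Poincar\'e inequality. Summing over dyadic $t$, we obtain
\begin{equation}
|a|,\ |dw|\leq C\epsilon^{3/2}<\epsilon .
\label{small}
\end{equation}

Let ${\cal U}$ be the open set of fields whose restriction to $A$ has the form $\psi^u$ with $|a|,|dw|<\epsilon$. For such a field, Eq.~(\ref{rem}) gives $E/B\geq{\cal F}(u)+\sum_xe_x(0)$, with equality exactly when the inner field attains ${\cal D}(u)$. By Eq.~(\ref{small}), $E$ attains its minimum over ${\cal U}$ on a nonempty compact subset of ${\cal U}$. Every member of this subset is a local minimum of $E$. It has $|\psi|^2\geq\frac23(1-2\epsilon)>\frac12$ on $A$, and its increments $\Delta=q+dw$ are small and have circulation $2\pi N$. Conservation of $E$ at fixed $\xi$ makes the subset Lyapunov stable. This proves Theorem 1.

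\section{Loss of trapping above the threshold}

Let $\psi$ be a local minimum of $E$, and put $R=|\psi|$. The maximum principle for Eq.~(\ref{stat}) gives $R\leq1$. Multiplying that equation by $\bar\psi_x$ and summing, we find
\begin{equation}
\sum_{\text{barrier links}}|d\psi|^2\leq\frac{2h^2}{\ell^2}\sum_xR^2(1-R^2)\leq\frac{C}{\ell^2}.
\label{virial}
\end{equation}

\subsection{Bounds on the order of magnitude}

The barrier contains at least $c/h$ disjoint square paths about the origin, with half-sides between $1.05$ and $1.15$. Each has at most $C/h$ links. In a trapped state $\sum|\Delta|\geq2\pi N$ on each path, so $Nh\leq C$. Moreover, $|d\psi|^2\geq4R_xR_y\sin^2(\Delta/2)\geq2\Delta^2/\pi^2$. By Cauchy's inequality, each path contributes at least $cN^2h$ to the left side of Eq.~(\ref{virial}). Hence $N\ell\leq C$.

For part (b), add the second variations of $E$ in the constant directions $1$ and $i$. The result is $\sum_x(2R_x^2-1)\geq0$. As $h\to0$, the area of the network tends to $3\pi$ and that of $I$ tends to $\pi$. Since $R\leq1$, it follows that $h^2\sum_AR^2\geq1$ for small $h$.

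Let $\psi_m$ be the mean of $\psi$ over $A$. Equation (\ref{virial}) and the Poincar\'e inequality give $h^2\sum_A|\psi-\psi_m|^2\leq C/\ell^2$. So $|\psi_m|\geq1/3$ for large $\ell$. By Eqs.~(\ref{stat}) and (\ref{interior}), $|\psi-\psi_m|\leq C/\ell$ in the ring $1.1\leq|x|\leq1.6$. The values of $\psi$ there lie in an open half-plane whose boundary passes through zero, so the circulation vanishes. This proves part (b).

\subsection{The sharp constant}

It remains to prove Eq.~(\ref{sharp}). By the bounds above, we may assume that $\varepsilon=N^{-1/3}+Nh$ is small and that $v_c\leq N\ell\leq C$. Then $\mu=h/\ell\leq C\varepsilon$. Put
\[
k=\lceil N^{2/3}\rceil/N,\qquad \chi=\chi_0\big((|x|-1)/k\big),
\]
where $\chi_0\not\equiv0$ is a fixed smooth function supported in $(1,2)$. Since $k\gg\ell$, Eq.~(\ref{interior}) gives $|dR|,|\Delta|\leq C\mu$ near the support of $\chi$.

Let $\langle\cdot\rangle$ be the average over nodes with weight $\chi^2$. Inside an average, $(dR)^2$ and $\Delta^2$ denote sums over the two links going right and up from the node. The support of $\chi$ contains at most $C\sum\chi^2$ nodes, so an error $O(\varepsilon\mu^2)$ at each node gives the same error in the average.

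The amplitude part of Eq.~(\ref{stat}) in the barrier is
\begin{equation}
\sum_y(R_x-R_y\cos\Delta_{xy})=2\mu^2(1-R_x^2)R_x .
\label{ampl}
\end{equation}
Perturb $\psi$ to $\psi(1+ta)e^{itb}$, where $a$ and $b$ are now arbitrary real functions supported where $\chi\neq0$. The coefficient of $t^2$ in $E/B$ is nonnegative. After subtracting Eq.~(\ref{ampl}) summed with weight $R_xa_x^2$, it reads
\begin{equation}
\sum_{\rm links}R_xR_y\big\{[(da)^2+(db)^2]\cos\Delta+2(a_x+a_y)\sin\Delta\;db\big\}+4\mu^2\sum_xR^4a^2\geq0 .
\label{second}
\end{equation}

Let $\phi$ be the multivalued phase with increments $\Delta$. Since $kN$ is an integer, $k\phi$ is well defined modulo $2\pi$. We modulate the state along its own phase:
\begin{equation}
a=\chi\,G(R)\cos(k\phi+\gamma),\qquad b=\frac{\chi}{k}\sin(k\phi+\gamma),\qquad G(R)=\frac14-\frac1{2R^2}.
\end{equation}
Because $k$, $\mu$ and $\ell/k^2$ are all $O(\varepsilon)$, on each link
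\[
da=\chi G'(R)\cos(k\phi+\gamma)\,dR+O(\varepsilon\mu),\qquad
db=\chi\cos(k\phi+\gamma)\,\Delta+O(\varepsilon\mu).
\]
Add the inequalities (\ref{second}) for $\gamma=0$ and $\gamma=\pi/2$. With $R^2G'^2=R^{-4}$, $R^2(1+4G)=2R^2-2$ and $4R^4G^2=(1-R^2/2)^2$, we get
\begin{equation}
\big\langle R^{-4}(dR)^2+(2R^2-2)\Delta^2+\mu^2(1-R^2/2)^2\big\rangle\geq-C\varepsilon\mu^2 .
\label{one}
\end{equation}
Next multiply Eq.~(\ref{ampl}) by $\chi^2(2R-1/R)$ and sum by parts:
\begin{equation}
\big\langle(2+R^{-2})(dR)^2+(2R^2-1)\Delta^2-2\mu^2(2R^2-1)(1-R^2)\big\rangle=O(\varepsilon\mu^2).
\label{two}
\end{equation}
Subtracting Eq.~(\ref{two}) from Eq.~(\ref{one}) and completing the square gives
\begin{equation}
\langle\Delta^2\rangle+\big\langle(2-R^{-2})(1+R^{-2})(dR)^2\big\rangle
+\frac{15}{4}\mu^2\Big\langle\Big(R^2-\frac23\Big)^2\Big\rangle\leq\Big(\frac23+C\varepsilon\Big)\mu^2 .
\label{key}
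\end{equation}
All terms on the left are nonnegative, since $R^2\geq1/2$. No symmetry of the state has been assumed.

Finally, we bound $\langle\Delta^2\rangle$ from below. Evaluate $\Pi(r)=\int_r^\infty\chi^2(r')\,dr'/r'$ at plaquette centers. For $0<t<\Pi(0)$, the set of plaquettes with $\Pi>t$ is bounded by barrier paths of total winding number one. Integrating their circulation over $t$, we obtain
\[
\sum_{\rm links}\Delta_{xy}(\Pi_{\rm left}-\Pi_{\rm right})=2\pi N\,\Pi(0).
\]
Here $\Pi_{\rm left}-\Pi_{\rm right}=h\chi^2n_{xy}/r+O(h^2/k)$, where $n_{xy}$ is the component of the azimuthal unit vector along the link. Also $2\pi\Pi(0)=[1+O(h/k)]\sum_xh^2\chi^2/r^2$, and $r=1+O(k)$ on the support of $\chi$. Cauchy's inequality now gives
\[
\langle\Delta^2\rangle\geq(1-C\varepsilon)N^2h^2 .
\]
With Eq.~(\ref{key}) this yields $N^2\ell^2\leq2/3+C\varepsilon$, which completes the proof of Theorem 2.

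\section{Summary}

The trapping of vortex clusters by a barrier in the couplings, found numerically in Ref.~\cite{R1}, has been proved for high barriers, together with its threshold (\ref{law}) and its capacity (\ref{capacity}). The results are uniform in the lattice spacing, so they cover both cores smaller than a cell and the quasi-continuous regime $h\ll\xi$. The number of trapped vortices can grow like $1/\xi$, far beyond the range of the logarithmic estimate.

The results also show why a higher barrier eventually stops helping. The Mach number of the flow in the barrier grows like $N\xi\sqrt B$ at small depletion, and the trap fails when this flow becomes sonic. A plateau of $\xi_c(B)$ must therefore give way to a decay as $B^{-1/2}$.

Several questions remain open. The constant $B_0$ is not explicit, so Theorem 1 is not claimed for the value $B=3$ used in the simulations, and the maximum of $\xi_c(B)$ is not located. The proof does not determine the arrangement of vortices in the disc. For the damped equation, Eq.~(\ref{law}) shows that trapped minima exist until $\delta\tau=\ln[v_c/(N\xi_0\sqrt B)]+o(1)$ and not afterwards. We have not proved that a time-dependent solution follows these minima for that long.

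\end{document}
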